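\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smallest maximal abelian subalgebras]{The smallest maximal abelian subalgebras of orthogonal and symplectic Lie algebras}
\author{Claude}
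\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed or finite field of characteristic different from $2$, we prove that the least dimension of a maximal abelian subalgebra of $\so_n$ or $\spl_n$ has order $n^{2/5}$. For $\gl_n$, the exponent is $2/3$ by a theorem of Laffey. We also determine, up to an absolute constant factor, the logarithm of the least order of a maximal abelian subgroup of $\mathrm{O}_n(q)$ and $\mathrm{Sp}_n(q)$ for odd $q$.
\end{abstract}

\maketitle

\section{Introduction}

An abelian subalgebra of a Lie algebra is \emph{maximal abelian} if it is maximal under inclusion or, equivalently, equal to its own centralizer. This paper determines how small such a subalgebra can be in the classical types $B$, $C$ and $D$.

\subsection*{Laffey's theorem}
The largest dimension of an abelian subalgebra was found by Schur \cite{Schur} and Jacobson \cite{Jacobson} for $\gl_n$, and by Malcev \cite{Malcev} for the complex simple Lie algebras. For the largest abelian subgroups of finite groups of Lie type, see \cite{Barry, Vdovin}.

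The opposite extreme is less intuitive. The maximal abelian subalgebras of $\gl_n$ are the maximal commutative subalgebras of the associative algebra $\M_n(\F)$, and the obvious examples have dimension at least $n$. Whether this always holds is a question that goes back to Gerstenhaber \cite{Gerstenhaber}. Courter \cite{Courter} answered it with an example of dimension $13$ in $\M_{14}(\F)$. After work of Gustafson \cite{Gustafson}, Laffey \cite{Laffey} proved, over an algebraically closed field, that the dimension always exceeds $(2n)^{2/3}-1$, and that the exponent $2/3$ cannot be raised. Small values of $n$ are still being studied \cite{NK}.

\subsection*{The other classical types}
Maximal abelian subalgebras of $\spl_n$ and $\so_n$ were studied by Patera, Winternitz and Zassenhaus \cite{PWZ} and by Hussin, Winternitz and Zassenhaus \cite{HWZ}, whose aim was classification up to conjugacy. The counterpart of Laffey's theorem is the following problem.

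\begin{question}
How does the least dimension of a maximal abelian subalgebra of $\so_n$ or $\spl_n$ grow with $n$?
\end{question}

A maximal abelian subalgebra of $\gl_m$ remains maximal abelian in $\so_{2m}$ and in $\spl_{2m}$, because $\gl_m$ is the centralizer of its own identity element. Laffey's examples therefore give subalgebras of dimension $O(n^{2/3})$. His lower bound does not carry over, since a product of two commuting skew operators is self-adjoint. As far as we know, the question has remained open, and no examples of order smaller than $n^{2/3}$ were known.

\subsection*{The exponent $2/5$}
Let $\F$ be a field of characteristic different from $2$, and let $\eps=\pm1$. An \emph{$\eps$-space} is a finite-dimensional $\F$-vector space $V$ with a nondegenerate bilinear form satisfying $\langle v,w\rangle=\eps\langle w,v\rangle$. Write $f^*$ for the adjoint of $f\in\End(V)$, and put
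\[
\g(V)=\{f: f^*=-f\},\qquad \I(V)=\{g: g^*g=1\}.
\]
These are the orthogonal Lie algebra and group if $\eps=1$, and the symplectic ones if $\eps=-1$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for every $\eps$-space $V$ of dimension $n\geq1$.
\begin{enumerate}[(i)]
\item Every maximal abelian subalgebra of $\g(V)$ has dimension greater than $n^{2/5}-2$.
\item If $V$ has Witt index at least $n/2-1$, then $\g(V)$ has a maximal abelian subalgebra of dimension at most $Cn^{2/5}$.
\item Let $\F=\F_q$, and let $\nu(V)$ be the least order of a maximal abelian subgroup of $\I(V)$. Then $c\kappa\leq\log\nu(V)\leq C\kappa$, where
\[
\kappa=\begin{cases}
n^{2/5}\log q, & \eps=-1,\\
\min\{n,\ n^{2/5}\log q\}, & \eps=1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The hypothesis in (ii) is automatic if $\eps=-1$, or if $\F$ is algebraically closed or finite. So for a complex simple Lie algebra of type $B_\ell$, $C_\ell$ or $D_\ell$, the least dimension has order $\ell^{2/5}$. We do not determine the leading constant.

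\begin{remark}
Some hypothesis on the Witt index is needed, since all maximal abelian subalgebras of the compact real form of $\so_n$ have dimension $\lfloor n/2\rfloor$. Characteristic $2$ must also be excluded; see Remark \ref{rem:char2}.
\end{remark}

\medskip
\noindent\textbf{Sketch of the proofs of (i) and (ii).}

(i) Let $\ab$ be maximal abelian of dimension $d$. A product of three elements of $\ab$ lies in $\ab$, so the associative algebra $A$ generated by $\ab$ has dimension $O(d^2)$. As in type $A$ \cite{Gustafson, Laffey}, maps from the top of the module $V$ to its socle commute with $A$, and this bounds the number of generators. The result is $n=O(d^{1/2}\cdot d^2)$.

(ii) Both estimates have to be nearly attained at once. We take five consecutive degrees from the middle of a self-dual graded module over a polynomial ring in four variables. Each has dimension of order at most $a$, say, and the middle one has order $a$. A Koszul complex argument shows that this truncation has no endomorphisms of degree at most $3$ other than polynomials. We then form its Segre product with a Gorenstein algebra with Hilbert function $(1,u,\binom{u+1}{2},u,1)$. The product has dimension of order $au^2$. Its endomorphisms of degree $2$ are all self-adjoint, so only $O(u+a^2)$ dimensions of skew endomorphisms remain. Taking $u$ of order $a^2$ gives the exponent $2/5$.

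The Gorenstein algebra is a compressed algebra in the sense of Iarrobino \cite{Iarrobino}. Degree truncations of a Segre ring also appear as algebras of commuting matrices in work of Li, Luo, Song and Zeng \cite[\S3]{LLSZ}, where the aim is to make the generated algebra large.

Throughout, $E^-$ denotes the set of skew elements of a subspace $E\subset\End(V)$. The \emph{commutant} of a set of operators is its centralizer in $\End(V)$. All implied constants are absolute.

\section{Proof of Theorem \ref{thm:main}(i)}

\subsection{Preliminaries}

\begin{lemma}\label{lem:even}
Let $A\subset\End(V)$ be a commutative unital algebra generated by skew operators, and let $d=\dim A^-$. Then $\dim A\leq(d+1)(d+2)/2$.
\end{lemma}
\begin{proof}
A product of an odd number of elements of $A^-$ is skew, and hence lies in $A^-$. So a product of a positive even number of them is a product of two elements of $A^-$. Thus $\dim A\leq 1+d+d(d+1)/2$.
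\end{proof}

For $v,w\in V$, define $T_{v,w}\in\End(V)$ by
\[
T_{v,w}(z)=\langle w,z\rangle v-\eps\langle v,z\rangle w.
\]

\begin{lemma}\label{lem:socle}
Let $\ab\subset\g(V)$ be a subspace. For a linear form $\chi$ on $\ab$, put $S_\chi=\{v: xv=\chi(x)v\text{ for all }x\in\ab\}$. Then the operators $T_{v,w}$ with $v\in S_\chi$ and $w\in S_{-\chi}$ are skew and commute with $\ab$. If they span a space of dimension at most $d$, then
\[
\min\{\dim S_\chi,\dim S_{-\chi}\}\leq 1+\sqrt{2d}.
\]
\end{lemma}
\begin{proof}
Put $R_{v,w}(z)=\langle w,z\rangle v$. Then $R_{v,w}^*=\eps R_{w,v}$, so $T_{v,w}=R_{v,w}-R_{v,w}^*$ is skew. For $x\in\ab$, both $xR_{v,w}$ and $R_{v,w}x$ equal $\chi(x)R_{v,w}$. Hence $R_{v,w}$ and its adjoint commute with $\ab$.

The isomorphism $V\otimes V\to\End(V)$, $v\otimes w\mapsto R_{v,w}$, sends $v\otimes w-\eps w\otimes v$ to $T_{v,w}$. If $\chi\neq0$, then $S_\chi\cap S_{-\chi}=0$, and the span has dimension $\dim S_\chi\cdot\dim S_{-\chi}$. If $\chi=0$, the span has dimension at least $\binom{\dim S_0}{2}$. The bound follows in both cases.
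\end{proof}

Since $1+\sqrt{2d}\leq\sqrt{3(d+1)}$, we have
\begin{equation}\label{eq:numerical}
(1+\sqrt{2d})\,\frac{(d+1)(d+2)}{2}<(d+2)^{5/2}\qquad(d\geq0).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(i)}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\ab$ be maximal abelian of dimension $d$. Centralizers commute with field extension, so we may assume that $\F$ is algebraically closed. Let $A$ be the unital algebra generated by $\ab$. By maximality, $A^-=\ab$.

Decompose $V=\bigoplus_\chi V_\chi$ into generalized weight spaces for $\ab$. Then $A=\prod_\chi A_\chi$, where $A_\chi$ is the image of $A$ in $\End(V_\chi)$. The algebra $A_\chi$ is local, and its maximal ideal $J_\chi$ is generated by the elements $x-\chi(x)$ with $x\in\ab$. The form pairs $V_\chi$ perfectly with $V_{-\chi}$, and taking adjoints identifies $A_\chi$ with $A_{-\chi}$.

The annihilator of $J_\chi V_\chi$ in $V_{-\chi}$ is $S_{-\chi}$. By Nakayama's lemma, $V_\chi$ is generated over $A_\chi$ by $\dim S_{-\chi}$ elements. Applying this to both $\chi$ and $-\chi$ gives
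\[
\dim V_\chi\leq\min\{\dim S_\chi,\dim S_{-\chi}\}\cdot\dim A_\chi .
\]
The operators in Lemma \ref{lem:socle} lie in $\ab$ by maximality, so the minimum is at most $1+\sqrt{2d}$. Summing over $\chi$, and using Lemma \ref{lem:even} and \eqref{eq:numerical}, we obtain
\[
n\leq(1+\sqrt{2d})\dim A<(d+2)^{5/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:char2}
In characteristic $2$, the Lie algebra $\spl_n$ consists of the self-adjoint operators. Then $A=\ab$, and the same argument gives $n\leq(1+\sqrt{2d})d$. So the analogue of Theorem \ref{thm:main}(ii) is false there.
\end{remark}

\section{Proof of Theorem \ref{thm:main}(ii)}

\subsection{A self-dual module}

Let $P=\F[x_1,x_2,x_3,x_4]$ with its standard grading, and let $e$ be a positive multiple of $6$.

\begin{lemma}\label{lem:M}
For each $\eps=\pm1$, there are an even integer $s\geq2e+2$, a finite-dimensional graded $P$-module $M=\bigoplus_{i=0}^sM_i$, and a nondegenerate bilinear form on $M$ with $(m,m')=\eps(m',m)$, such that the following hold.
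\begin{enumerate}[(a)]
\item $(pm,m')=(m,pm')$ for $p\in P$, and $(M_i,M_{i'})=0$ unless $i+i'=s$.
\item $M$ has a presentation with generators in degree $0$ and relations in degree $e$.
\item For $0\leq k\leq3$, every $P$-linear endomorphism of $M$ of degree $k$ is multiplication by an element of $P_k$.
\item $\dim M_i\leq6e^3$ for all $i$, and $\dim M_{s/2}\geq(e/6)^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $y_i=x_i^e$ and $Q=\F[y_1,\dots,y_4]\subset P$, with the grading inherited from $P$. We first define a graded $Q$-module $L$ with a nondegenerate $\eps$-symmetric form for which every $y_i$ is self-adjoint.

If $\eps=1$, let $L=Q/(y_1,\dots,y_4)=\F$, with $(1,1)=1$.

If $\eps=-1$, let $L=\Lambda^1\oplus\Lambda^2$, where $\Lambda$ is the exterior algebra on $b_1,b_2,b_3$. Place $\Lambda^1$ in degree $0$ and $\Lambda^2$ in degree $e$. For $v\in\Lambda^1$, put $y_iv=b_i\wedge v$ if $i\leq3$, and $y_4v=0$. Let every $y_i$ kill $\Lambda^2$. Identify $\Lambda^3$ with $\F$, make both summands isotropic, and set
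\[
(v,\omega)=-(\omega,v)=v\wedge\omega\qquad(v\in\Lambda^1,\ \omega\in\Lambda^2).
\]
Each $y_i$ is self-adjoint, because $-v'\wedge b_i\wedge v=v\wedge b_i\wedge v'$. This module is presented by the generators $b_1,b_2,b_3$ and the relations
\[
y_ib_k+y_kb_i=0,\qquad y_4b_k=0\qquad(1\leq i,k\leq3).
\]
Indeed, these relations leave exactly $\Lambda^2$ in degree $e$. They leave nothing in degree $2e$, since for indices at most $3$ they make $y_hy_ib_k$ symmetric in $h,i$ and antisymmetric in $i,k$. An endomorphism $f$ of degree $0$ satisfies $v\wedge f(v)=0$ for all $v\in\Lambda^1$, and so is a scalar.

Thus in both cases $L$ is generated in degree $0$ with relations in degree $e$, and $\End_Q(L)$ is the sum of $\F$ and of components of degree at least $e$.

Let $M=P\otimes_QL$. The $Q$-module $P$ is free on the monomials $x^\alpha$ with $0\leq\alpha_i<e$. So (b) holds, and flat base change gives $\End_P(M)=P\otimes_Q\End_Q(L)$. This proves (c), as $e>3$.

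Let $\tau:P\to Q$ take the coefficient of $(x_1x_2x_3x_4)^{e-1}$ in this basis, and define
\[
(p\otimes l,\ p'\otimes l')=(\tau(pp')\,l,\ l').
\]
For basis monomials, $\tau(x^\alpha x^\beta)$ is $1$ if $\alpha_i+\beta_i=e-1$ for all $i$, and is $0$ otherwise. Hence the form is nondegenerate. It is $\eps$-symmetric and satisfies (a), with $s=4e-4$ if $\eps=1$ and $s=5e-4$ if $\eps=-1$.

Finally, $M$ has a basis of elements $x^\alpha\otimes l$, where $l$ runs over a homogeneous basis of $L$. In a given degree, $l$ and $\alpha_1,\alpha_2,\alpha_3$ determine $\alpha_4$. This gives the upper bound in (d). For the lower bound, take $l$ of degree $0$ and choose integers $\alpha_1,\alpha_2,\alpha_3$ within distance $e/12$ of $s/8$. There are at least $(e/6)^3$ choices. With $\alpha_4=s/2-\alpha_1-\alpha_2-\alpha_3$, all four exponents lie within distance $e/4$ of $s/8$. Hence they lie in $[e/4-1/2,\ 7e/8-1/2]\subset[0,e-1]$.
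\end{proof}

Fix such a module, and put $j=s/2-2$. The five middle components of $M$ are $M_j,\dots,M_{j+4}$. The next lemma says that passing to them creates no new endomorphisms of degree at most $3$.

\begin{lemma}\label{lem:extension}
Let $0\leq k\leq3$, and let $\varphi:M_j\to M_{j+k}$ be linear. Suppose that
\[
\sum_{r=1}^4x_rm_r=0\quad\Longrightarrow\quad\sum_{r=1}^4x_r\varphi(m_r)=0
\]
for all $m_1,\dots,m_4\in M_j$. Then $\varphi$ is multiplication by an element of $P_k$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:M}(b), both $\Tor_0^P(M,\F)$ and $\Tor_1^P(M,\F)$ vanish in degrees $t>e$. For such $t$, the Koszul complex gives an exact sequence
\[
\Lambda^2P_1\otimes M_{t-2}\to P_1\otimes M_{t-1}\to M_t\to0.
\]
Dualize it using Lemma \ref{lem:M}(a). We obtain the following statement for every $i<s-e$.
\begin{itemize}
\item[$(*)$] If $m_1,\dots,m_4\in M_{i+1}$ satisfy $x_rm_{r'}=x_{r'}m_r$ for all $r,r'$, then there is a unique $m'\in M_i$ with $m_r=x_rm'$ for all $r$.
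\end{itemize}

We construct linear maps $\varphi_i:M_i\to M_{i+k}$, for $0\leq i\leq j+1$, such that $\varphi_{i+1}x_r=x_r\varphi_i$ for $i\leq j$. Put $\varphi_j=\varphi$. Since $M_{j+1}=P_1M_j$, the hypothesis says that $\varphi_{j+1}(\sum x_rm_r)=\sum x_r\varphi(m_r)$ is well defined.

Suppose that $\varphi_i$ and $\varphi_{i+1}$ have been constructed, where $1\leq i\leq j$. For $m\in M_{i-1}$, the elements $m_r=\varphi_i(x_rm)$ of $M_{i+k}$ satisfy
\[
x_rm_{r'}=\varphi_{i+1}(x_rx_{r'}m)=x_{r'}m_r.
\]
Since $i+k-1\leq j+2=s/2<s-e$, statement $(*)$ gives a unique element $\varphi_{i-1}(m)\in M_{i+k-1}$ with $x_r\varphi_{i-1}(m)=\varphi_i(x_rm)$ for all $r$. It depends linearly on $m$ by uniqueness. This completes the construction.

Now $\varphi_i(pm)=p\,\varphi_0(m)$ for $m\in M_0$, $p\in P_i$ and $i\leq j+1$. Since $e\leq s/2-1=j+1$, the map $\varphi_0$ respects the defining relations of $M$. It therefore extends to a $P$-linear endomorphism of degree $k$, which agrees with $\varphi$ on $M_j$. Lemma \ref{lem:M}(c) finishes the proof.
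\end{proof}

\subsection{A Segre product}

\begin{lemma}\label{lem:G}
For each $u\geq1$, there is a commutative graded algebra $G=G_0\oplus\dots\oplus G_4$, generated by $G_1$, whose components have dimensions
\[
1,\quad u,\quad u(u+1)/2,\quad u,\quad 1,
\]
and a linear form $\lambda$ on $G_4$ such that $\lambda(gg')$ is a perfect pairing of $G_i$ with $G_{4-i}$ for every $i$.
\end{lemma}
\begin{proof}
Let $R=\F[t_1,\dots,t_u]$. Let $\lambda:R\to\F$ take the value $1$ on $t_1^4$ and on $t_i^2t_k^2$ for $i<k$, and the value $0$ on all other monomials. Put $G=R/\{f:\lambda(fR)=0\}$. The pairings are perfect by construction.

In $R_2$, the monomials $t_it_k$ with $i<k$ are orthonormal, and they are orthogonal to the squares. The Gram matrix of the squares has all entries equal to $1$, except for zeros in the diagonal positions $2,\dots,u$. Subtracting the first row from the others shows that its determinant is $\pm1$. Hence $G_2=R_2$. This forces $G_0=R_0$ and $G_1=R_1$, and duality gives the other two dimensions.
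\end{proof}

Define
\[
B=\bigoplus_{i=0}^4B_i,\qquad B_i=M_{j+i}\otimes G_i.
\]
This is a graded module over the commutative Segre ring $\bigoplus_kP_k\otimes G_k$. Give it the form for which $\langle B_i,B_{i'}\rangle=0$ unless $i+i'=4$, and
\[
\langle m\otimes g,\ m'\otimes g'\rangle=(-1)^i\,(m,m')\,\lambda(gg')
\qquad(m\otimes g\in B_i,\ m'\otimes g'\in B_{4-i}).
\]
As $2j+4=s$ and $(-1)^i=(-1)^{4-i}$, this makes $B$ an $\eps$-space. Lemma \ref{lem:M}(a) gives
\begin{equation}\label{eq:adjoint}
z^*=(-1)^kz\qquad\text{on $B$, for $z\in P_k\otimes G_k$}.
\end{equation}
Let $X\subset\End(B)$ be the image of $P_1\otimes G_1$. It is an abelian subalgebra of $\g(B)$. Put $a=\dim B_0=\dim B_4$.

\begin{proposition}\label{prop:block}
Let $E$ be the commutant of $X$.
\begin{enumerate}[(i)]
\item $XB=B_1\oplus\dots\oplus B_4$, and the common kernel of the elements of $X$ is $B_4$.
\item $E=E_0\oplus\dots\oplus E_4$, where $E_k$ is the image of $P_k\otimes G_k$ for $k\leq3$, and $E_4=\Hom(B_0,B_4)$.
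\item $\dim E^-\leq24u+a^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Both $M$ and $G$ are generated in degree $0$, so $XB_i=B_{i+1}$. Since $X$ consists of skew operators, its common kernel is $(XB)^\perp=B_4$.

(ii) The algebra $E$ is graded, because $X$ is homogeneous. An element of $E$ is determined by its restriction to $B_0$. So $E_k=0$ unless $0\leq k\leq4$, and the description of $E_4$ is clear.

Let $f\in E_k$ with $0\leq k\leq3$. Choose a basis $(g_h)$ of $G_k$, and write
\[
f(m\otimes1)=\sum_h\varphi_h(m)\otimes g_h,\qquad\varphi_h:M_j\to M_{j+k}.
\]
Suppose that $\sum_rx_rm_r=0$ with $m_r\in M_j$. For every $t\in G_1$, we have $\sum_r(x_r\otimes t)(m_r\otimes1)=0$. Applying $f$ gives
\[
\sum_h\Bigl(\sum_rx_r\varphi_h(m_r)\Bigr)\otimes tg_h=0\qquad\text{in }M_{j+k+1}\otimes G_{k+1}.
\]
The multiplication map $G_k\to\Hom(G_1,G_{k+1})$ is injective: if $G_1g=0$, then $G_{4-k}\,g=0$, and so $g=0$. It follows that $\sum_rx_r\varphi_h(m_r)=0$ for every $h$. By Lemma \ref{lem:extension}, $\varphi_h$ is multiplication by some $p_h\in P_k$. Thus $f$ agrees with $\sum_hp_h\otimes g_h$ on $B_0$, and hence on $B$.

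(iii) Taking adjoints preserves degrees. By (ii) and \eqref{eq:adjoint}, the components $E_0$ and $E_2$ consist of self-adjoint operators. So $E^-\subset E_1\oplus E_3\oplus E_4$. These three spaces have dimensions at most $4u$, $20u$ and $a^2$.
\end{proof}

\begin{remark}
The proofs of Lemma \ref{lem:extension} and Proposition \ref{prop:block} work in any number of variables, for any $M$ satisfying (a)--(c) with $s\geq2e+2$ even. For example, take $M=\mathbb{C}[x,y,z]/(x^5,y^5,z^5)$, whose middle components have dimensions $15,18,19,18,15$. We obtain a maximal abelian subalgebra of $\so_n$ of dimension at most $3u+10u+\binom{15}{2}$, where $n=30+36u+19u(u+1)/2$. For $u=100$, this is dimension at most $1405$ in $\so_{99580}$. By Laffey's bound, every example coming from $\gl_{49790}$ has dimension greater than $2147$.
\end{remark}

From now on, take $u=e^6$. Write $B(e)$ for the resulting space and $b(e)$ for its dimension. Since $\dim G\leq u^2$, Lemma \ref{lem:M}(d) and Proposition \ref{prop:block}(iii) give
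\begin{equation}\label{eq:sizes}
\frac{e^{15}}{432}\leq b(e)\leq6e^{15},\qquad a\leq6e^3,\qquad\dim E^-\leq60e^6.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(ii)}

To reach every dimension, we take orthogonal sums of the spaces $B(e)$. The last sentence of the next proposition is needed only for part (iii).

\begin{proposition}\label{prop:sum}
Let $V$ be an $\eps$-space of dimension $n\geq1$ and Witt index at least $n/2-1$. There is an abelian subalgebra $X\subset\g(V)$ whose commutant $E$ satisfies $\dim E^-=O(n^{2/5})$. Moreover, $E=E_0\oplus J$, where $J$ is a $*$-stable nilpotent ideal containing $X$, and $E_0\cong\F^r\times\End(Z)$ is a $*$-stable subalgebra with $*$ trivial on $\F^r$, $r=O(n^{1/5})$ and $\dim Z=O(1)$.
\end{proposition}
\begin{proof}
The space $V$ is the orthogonal sum of a hyperbolic space, of dimension $n_1$ say, and a space of dimension at most $2$. As long as $n_i\geq2b(6)$, let $e_i$ be the largest multiple of $6$ with $2b(e_i)\leq n_i$, and put $n_{i+1}=n_i-2b(e_i)$. By maximality and \eqref{eq:sizes},
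\[
n_i<2b(e_i+6)\leq12(2e_i)^{15}\leq2b(e_i)/\delta,\qquad\delta^{-1}=6\cdot2^{15}\cdot432.
\]
Hence $n_{i+1}\leq(1-\delta)n_i$, and $e_i^{15}\leq216\,n_i\leq216(1-\delta)^{i-1}n$. Summing geometric series gives
\begin{equation}\label{eq:sums}
\sum_ie_i^3=O(n^{1/5}),\qquad\sum_ie_i^6=O(n^{2/5}).
\end{equation}

The orthogonal sum of $B(e_i)$ and the same space with its form negated is hyperbolic. So we can write
\[
V=B^{(1)}\perp\dots\perp B^{(r)}\perp Z,\qquad\dim Z\leq2b(6)+2,
\]
where the summands $B^{(h)}$ are the spaces $B(e_i)$, each taken once with each sign of the form. By \eqref{eq:sums}, $r=O(n^{1/5})$. Let $X^{(h)}$ be the abelian subalgebra constructed above for $B^{(h)}$, acting as zero on the other summands. Put $X=\bigoplus_hX^{(h)}$.

Write $f\in E$ in block form. Its diagonal block on $B^{(h)}$ lies in the commutant of $X^{(h)}$. Consider an off-diagonal block. It kills $X^{(h)}B^{(h)}$ if its source is $B^{(h)}$, and its image is killed by $X^{(h)}$ if its target is $B^{(h)}$. By Proposition \ref{prop:block}(i), the off-diagonal blocks therefore lie in the spaces
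\begin{equation}\label{eq:blocks}
\Hom(B^{(h)}_0,B^{(h')}_4),\qquad\Hom(B_0^{(h)},Z),\qquad\Hom(Z,B_4^{(h)}).
\end{equation}
If $f$ is skew, so are its diagonal blocks. By \eqref{eq:sizes} and \eqref{eq:sums},
\[
\dim E^-\leq120\sum_ie_i^6+\Bigl(\dim Z+12\sum_ie_i^3\Bigr)^2=O(n^{2/5}).
\]

Finally, grade $V$ by using the gradings of the $B^{(h)}$ and placing $Z$ in degree $2$. Then $X$ has degree $1$, the algebra $E$ is graded, and $*$ preserves degrees. The blocks \eqref{eq:blocks} have positive degree. By Proposition \ref{prop:block}(ii), $E$ has no components of negative degree, and $E_0=\F^r\times\End(Z)$. Take $J=\bigoplus_{k>0}E_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $X$ be as in Proposition \ref{prop:sum}. Any maximal abelian subalgebra of $\g(V)$ containing $X$ lies in $E^-$, and so has dimension $O(n^{2/5})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(iii)}

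\subsection{Preliminaries}

In this section $\F=\F_q$, with $q$ odd. For an algebra $E$ with involution, put $\U(E)=\{g\in E:g^*g=1\}$. If $J$ is a $*$-stable nilpotent ideal of $E$, the Cayley transform
\[
\gamma(y)=(1-y)(1+y)^{-1}
\]
is a bijection from $J^-$ onto $\U(E)\cap(1+J)$. Its inverse is given by the same formula. Consequently,
\begin{equation}\label{eq:cayley}
|\U(E)|\leq|\U(E/J)|\cdot q^{\dim J^-}.
\end{equation}
Equality holds if $E$ is commutative. Indeed, if $g^*g\in1+J$, then $g^*g$ has a self-adjoint square root in $1+J$, and dividing $g$ by it gives an element of $\U(E)$. So $\U(E)\to\U(E/J)$ is surjective.

Let $H$ be a maximal abelian subgroup of $\I(V)$, let $A$ be the algebra spanned by $H$, and let $E$ be the commutant of $A$. Both algebras are $*$-stable. By maximality,
\begin{equation}\label{eq:H}
H=\U(A)=\U(E).
\end{equation}

\begin{lemma}\label{lem:local}
Suppose that $n\geq2$, and that $0$ and $1$ are the only self-adjoint idempotents of $A$. Then $|H|\geq q^{n^{2/5}/4}$.
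\end{lemma}
\begin{proof}
Let $J$ be the radical of $A$. The involution permutes the primitive idempotents of $A$, with a single orbit. So $A/J$ is either a field, or a product of two fields exchanged by $*$.

The only nondegenerate $A$-submodules of $V$ are $0$ and $V$. Indeed, if $W$ is one, then the map $\iota$ equal to $-1$ on $W$ and to $1$ on $W^\perp$ lies in $\U(E)\subset A$. So $(1-\iota)/2$ is a self-adjoint idempotent of $A$.

Put
\[
S=\{v:Jv=0\}=(JV)^\perp,\qquad N=\{f\in E:f(JV)=0\}\cong\Hom_A(V/JV,S).
\]
The space $N$ is a $*$-stable ideal of $E$. We claim that
\begin{equation}\label{eq:N}
J\neq0\quad\Longrightarrow\quad N^-\subset A.
\end{equation}
The module $S$ is semisimple, so its submodule $S\cap S^\perp$ has a complement $W$ in $S$. This complement is nondegenerate. If $J\neq0$, then $W\neq V$, so $W=0$ and $S\subset S^\perp=JV$. Hence $N^2=0$. For $y\in N^-$, we then have $1+y\in\U(E)\subset A$. This proves \eqref{eq:N}.

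\emph{Case 1: $*$ is trivial on $A/J$.} Then $A/J$ is a field, and every $h\in H$ satisfies $h^2\equiv1\pmod J$. So $h=\pm\gamma(y)$ with $y\in J^-$. It follows that $A$ is generated by $J^-=A^-$, and that $A/J=\F$. Put $d=\dim J^-$, so that $|H|\geq q^d$.

If $d=0$, then $A=\F$, and \eqref{eq:H} gives $\I(V)=\{\pm1\}$, which is false for $n\geq2$. So $d\geq1$ and $J\neq0$. Apply Lemma \ref{lem:socle} with $\ab=J^-$ and $\chi=0$. The operators $T_{v,w}$ with $v,w\in S$ lie in $N^-$, and hence in $A^-$ by \eqref{eq:N}. Therefore $\dim V/JV=\dim S\leq1+\sqrt{2d}$. By Nakayama's lemma, Lemma \ref{lem:even} and \eqref{eq:numerical},
\[
n\leq(1+\sqrt{2d})\dim A<(d+2)^{5/2}\leq(3d)^{5/2}.
\]
Thus $|H|\geq q^{n^{2/5}/3}$.

\emph{Case 2: $*$ is nontrivial on $A/J$.} Then $A/J$ contains a skew unit. Lifting it and taking the skew part gives a skew unit $\theta\in A$. Multiplication by $\theta$ exchanges the skew and the self-adjoint elements of $J$, and likewise those of $N$. In particular, $\dim J^-=\frac12\dim J$. If $\dim A/J=2t$, then $|\U(A/J)|=q^t\pm1\geq q^{t/2}$. Equality in \eqref{eq:cayley} gives
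\[
|H|\geq q^{(\dim A)/4}.
\]
It is now enough to show that $n\leq(\dim A)^2$.

Suppose that $J\neq0$. Then $N=N^-\oplus\theta N^-\subset A$ by \eqref{eq:N}. Since $V$ is faithful, every simple $A$-module occurs in $S$. So $\dim N$ is at least the length of $V/JV$, and $V$ is generated by at most $\dim N\leq\dim A$ elements. This gives the bound.

Suppose that $J=0$. If $\langle\beta v,v\rangle=0$ for all $\beta\in A$ and $v\in V$, then polarization gives $\beta^*=-\eps\beta$ for all $\beta\in A$. This fails for $\beta=1$ or for $\beta=\theta$. So for some $v$, the $*$-stable ideal $\{\alpha\in A:\langle A\alpha v,v\rangle=0\}$ is proper, and hence zero. The submodule $Av$ is then nonzero and nondegenerate. Therefore $V=Av$ and $n\leq\dim A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(iii)}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
For the lower bound, let $H$, $A$ and $E$ be as in \eqref{eq:H}. The minimal nonzero self-adjoint idempotents of $A$ give decompositions
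\[
V=V_1\perp\dots\perp V_k,\qquad A=\prod_iA_i,\qquad E=\prod_iE_i.
\]
By \eqref{eq:H}, $H=\prod_iH_i$ with $H_i=\U(E_i)$. The group $H_i$ spans $A_i$, whose commutant is $E_i$. So $H_i$ is a maximal abelian subgroup of $\I(V_i)$.

Let $n'$ be the number of summands of dimension $1$. Each of them has $|H_i|=2$, and Lemma \ref{lem:local} applies to all the others. Since $x\mapsto x^{2/5}$ is subadditive,
\[
\log|H|\geq n'\log2+\tfrac14(n-n')^{2/5}\log q.
\]
If $\eps=-1$, then $n'=0$. If $\eps=1$, one of $n'$ and $n-n'$ is at least $n/2$. In both cases, $\log|H|\geq c\kappa$ for an absolute constant $c>0$.

For the upper bound, let $X$ and $E=E_0\oplus J$ be as in Proposition \ref{prop:sum}. The set $\gamma(X)$ generates an abelian subgroup of $\I(V)$, and its commutant is $E$. Any maximal abelian subgroup containing it lies in $\U(E)$. By \eqref{eq:cayley},
\[
\nu(V)\leq|\U(E)|\leq2^r\,q^{(\dim Z)^2}\,q^{\dim E^-}\leq q^{O(n^{2/5})}.
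\]
If $\eps=1$, choose an orthogonal basis of $V$. The diagonal matrices with entries $\pm1$ form a group whose commutant is the diagonal algebra, so this group is maximal abelian in $\I(V)$. Hence also $\nu(V)\leq2^n$. Together, these estimates give $\log\nu(V)\leq C\kappa$.
\end{proof}

\end{document}
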